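\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}

\title[Rational proper maps of maximal degree]
{Rational proper maps of maximal degree\\ between balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge4$ and $N$ up to an exponential function of $n$, we classify the rational proper maps from $\B^n$ to $\B^N$ that attain, or nearly attain, D'Angelo's degree bound $(N-1)/(n-1)$. The maps attaining it are parametrized by isotropic subspaces. The classification follows from a rigidity theorem that holds in every target dimension.
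\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We write $\B^n$ for the unit ball of $\CC^n$, and call two proper holomorphic maps $\B^n\to\B^N$ equivalent if they differ by automorphisms of the source and the target. For $N=n\ge2$ there is only one class, by Alexander's theorem \cite{Alexander}. Webster \cite{Webster} and Huang \cite{Huang} proved linearity in positive codimension under boundary regularity, the latter for $C^2$ maps with $N\le2n-2$. In any codimension, a map that is smooth up to the boundary is rational, by Forstneri\v c \cite{Forstneric}.

Rational proper maps have been classified when $N$ is small. Faran \cite{Faran} treated $\B^2\to\B^3$. Huang--Ji \cite{HuangJi} showed that the Whitney map is the only nonlinear map $\B^n\to\B^{2n-1}$ for $n\ge3$, and \cite{Hamada,HJX,AHJY} carried the classification to $N=3n-3$. The gaps among the possible minimal target dimensions were studied through hyperplane restrictions by Gao--Ng \cite{GaoNg}. Wang--Yue--Zhou \cite{WYZ} recently proved the Huang--Ji--Yin gap conjecture, which concerns $N$ up to about $\sqrt2\,n^{3/2}$.

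For larger $N$ the basic invariant is the degree $\deg f$, the common degree of the entries of a homogeneous lift without common factor. D'Angelo conjectured that $\deg f\le2N-3$ for $n=2$, and that
\begin{equation}\label{eq:dangelo}
\deg f\le\frac{N-1}{n-1}\qquad(n\ge3).
\end{equation}
For $n=2$, the bound was proved for monomial maps by D'Angelo--Kos--Riehl \cite{DKR}, and for $N=4$ by Hu--Shi--Yuan \cite{HSY}, who improved Meylan's estimate \cite{Meylan} in that case. For $n\ge3$, Lebl--Peters \cite{LP} established \eqref{eq:dangelo} for monomial maps, and Chen--Gao--Yin--Yuan \cite{CGYY} established it for all maps with $N<n^2+\binom{n-2}2$. Grundmeier \cite{Grundmeier} found counterexamples for $n=2,3,4$, and by \cite{CGYY} the conjecture fails in every source dimension once $N$ is large.

We ask which maps attain the bound. For monomial maps and $n\ge4$, Lebl--Peters \cite{LP} showed that they are the generalized Whitney maps. For rational maps, the Huang--Ji theorem is the case of degree two. The answer in higher degree uses the following construction.

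Let $\CC^{1,n}$ be $\CC^{n+1}$ with the form $\langle Z,W\rangle=Z_0\overline{W_0}-\sum_{j\ge1}Z_j\overline{W_j}$. The space $\HH_r:=\CC^{1,n}\otimes\CC^r$ has signature $(r,nr)$. Call a subspace $I\subset\HH_r$ \emph{admissible} if it is positive semidefinite of dimension $r-1$, and let $\rank I$ be the rank of the form on $I$. The condition $Z\otimes\phi\in I^\perp$ is a system of $r-1$ linear equations for $\phi\in\CC^r$, with coefficients linear in $Z$. Let $\Phi_I(Z)$ be the vector of its signed maximal minors, divided by their greatest common divisor. Call $I$ \emph{primitive} if this divisor is constant. By Lemma~\ref{lem:fI}, the formula
\begin{equation}\label{eq:FI}
F_I(Z):=Z\otimes\Phi_I(Z)\ \in\ I^\perp/(I\cap I^\perp)
\end{equation}
defines a rational proper map
\[
f_I:\B^n\longrightarrow\B^{(n-1)r+1+\rank I}.
\]
We say that $f$ is of \emph{Whitney type} if $(f,0)$ is equivalent to $(f_I,0)$ for some admissible $I$. The construction is a projective form of the transfer-function realization of \cite{BTV}. It is also closely related to the Whitney sequences of D'Angelo--Lebl \cite{DL}.

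For $n\ge4$, let $\kappa$ be the largest integer with $\binom\kappa2<n-1$ and $2\kappa\le n-2$, and put
\[
\gamma_n:=\kappa(n-2-\kappa).
\]
Then $\gamma_n\ge n-3$ for $n\ge4$, $\gamma_n>n-2$ for $n\ge7$, and $\gamma_n\sim\sqrt2\,n^{3/2}$. Our first result is the classification.

\begin{theorem}\label{thm:extremal}
Let $n\ge4$, and assume that
\begin{equation}\label{eq:range}
N<n^2+\binom{n-2}2\qquad\text{or}\qquad N\le2^{n/8-1}.
\end{equation}
Let $f:\B^n\to\B^N$ be a rational proper map of degree $d$, and put $\delta:=N-1-(n-1)d$. Then $\delta\ge0$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta\le n-4$, then $I\mapsto(f_I,0)$ induces a bijection
\[
\frac{\{I\subset\HH_d\text{ admissible and primitive},\ \rank I\le\delta\}}{U(1,n)\times U(d)}
\longrightarrow
\frac{\{\text{rational proper maps $\B^n\to\B^N$ of degree $d$}\}}{\text{equivalence}}.
\]
In particular, the maps with equality in \eqref{eq:dangelo} correspond to the primitive isotropic $(d-1)$-planes in $\CC^{1,n}\otimes\CC^d$.
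\item If $\delta<\gamma_n$, then $f$ is of Whitney type. For $n\ge7$ this applies to every map of the maximal degree $\lfloor(N-1)/(n-1)\rfloor$.
\end{enumerate}
\end{theorem}

The range \eqref{eq:range} is used only to compare $d$ with a second invariant. Let $s\le d$ be the dimension of the projective span of the image of a general line. By \cite[Lemma~2.1]{CGYY}, the \emph{excess}
\[
x:=N-1-(n-1)s
\]
is nonnegative. This form of \eqref{eq:dangelo} is true for all $N$, and our main theorem describes its cases of equality and near equality for all $N$.

\begin{theorem}\label{thm:excess}
Let $n\ge4$, let $N$ be arbitrary, and let $f:\B^n\to\B^N$ be a rational proper map of excess $x<\gamma_n$. Then $\deg f=s$ and $f$ is of Whitney type. If $x\le n-4$, then $f$ is equivalent to $(f_I,0)$ for a primitive admissible $I\subset\HH_s$ of rank at most $x$, and $I$ is unique up to $U(1,n)\times U(s)$.
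\end{theorem}

\begin{remark}
The equations $Z_0\phi_{j+1}=Z_n\phi_j$, $1\le j<d$, come from a primitive isotropic subspace and give the monomial Whitney map of degree $d$. For $d=2$, a primitive isotropic line is spanned by a pair of independent vectors of $\CC^{1,n}$ with traceless, necessarily nonzero, Gram matrix. These lines form one orbit, in agreement with \cite{HuangJi}. In high degree there are many orbits: the isotropic $(d-1)$-planes form a manifold of real dimension $(d-1)((2n-1)d+3)$, while the group has dimension $d^2+(n+1)^2$.
\end{remark}

\begin{remark}
The hypothesis $n\ge4$ cannot be dropped. Put $a=|z_1|^2$ and $b=|z_2|^2+|z_3|^2$. As in Faran's cubic, $a^3+3ab+b^3$ is the squared norm of a proper monomial map $f:\B^3\to\B^7$, and $f$ attains \eqref{eq:dangelo}. We have
\[
1-\|f\|^2=(1-a-b)(1+a+b+a^2-ab+b^2),
\]
so $f$ is not of Whitney type, by Lemma~\ref{lem:psd}. We do not treat the source dimensions two and three, and we do not determine the order of growth of the maximal degree as $N\to\infty$.
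\end{remark}

The proof is organized as follows. In Section~\ref{sec:multiplier} we show that a map is of Whitney type exactly when its multiplier is a sum of squares. In Section~\ref{sec:framework} we restrict the map to a flag in a complex tangent hyperplane, distribute the excess over the steps of the flag, and reduce both theorems to a bound for the rank of the multiplier, Proposition~\ref{prop:key}. That bound is proved in Section~\ref{sec:key}. The main point is that two consecutive steps of equal size produce a copy of the rational projective plane among the subspaces of the linear system. This forces a tensor product structure, however large the steps are.

\vspace{.4cm}
\noindent\textbf{AI Declaration:} This paper, including its proofs, was produced by an AI system.

\section{Homogenization, the multiplier, and maps of Whitney type}\label{sec:multiplier}

\subsection{The multiplier}

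Let $f:\B^n\to\B^N$ be rational and proper of degree $d$, and let $F:\CC^{1,n}\to\CC^{1,N}$ be a homogeneous lift whose entries have no common factor. Since $\langle F,F\rangle$ vanishes on the null cone, polarization gives
\begin{equation}\label{eq:multiplier}
\langle F(Z),F(W)\rangle=\langle Z,W\rangle\,R(Z,\overline W),
\end{equation}
where the \emph{multiplier} $R$ is Hermitian of bidegree $(d-1,d-1)$. The span of the values of $F$ contains a positive vector, so it is nondegenerate.

Let $V$ be the span of the entries of $F$, and let $U$ be the span of the forms $R(\cdot,\overline W)$. Put $r:=\dim U$. There is a basis $\Phi=(\Phi_1,\ldots,\Phi_r)$ of $U$ with
\[
R(Z,\overline W)=\sum_{a=1}^r\eta_a\Phi_a(Z)\overline{\Phi_a(W)},\qquad\eta_a=\pm1.
\]
Let $\nu$ be the number of negative signs. We denote by $h_j$ and $u_j$ the dimensions of the restrictions of $V$ and $U$ to a general $\PP^j\subset\PP^n$. Thus $h_0=u_0=1$ and $h_1=s+1$.

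\subsection{Maps of Whitney type}

The next two lemmas hold for every $n\ge1$.

\begin{lemma}\label{lem:fI}
Let $I\subset\HH_r$ be admissible. Then \eqref{eq:FI} is a lift without common factor of a rational proper map $f_I:\B^n\to\B^{(n-1)r+1+\rank I}$ with multiplier $\|\Phi_I\|^2$. Its degree is at most $r$, with equality exactly when $I$ is primitive.
\end{lemma}

\begin{proof}
The radical $I_0=I\cap I^\perp$ has dimension $r-1-\rank I$. Hence $I^\perp/I_0$ has signature $(1,(n-1)r+1+\rank I)$. If $P$ is positive, then $P\otimes\CC^r$ is positive definite and meets $I^\perp$ in dimension at most one. The defining system therefore has rank $r-1$ at $P$. So $\Phi_I$ is well defined and $\Phi_I(P)\ne0$.

We prove by induction on $r$ that $\Phi_I(P)\ne0$ also for a null vector $P\ne0$. This is clear if the system has rank $r-1$ at $P$. Otherwise $I^\perp$ contains a two-dimensional subspace of the isotropic space $P\otimes\CC^r$. Its image in $I^\perp/I_0$ has dimension at most one, so $P\otimes\phi_0\in I_0$ for some unit vector $\phi_0$. The corresponding equation gives $\Phi_I\perp\phi_0$.

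Let $\pi$ be the orthogonal projection onto $\CC^{1,n}\otimes\phi_0^\perp$. Each $\xi\in I$ has the form $\pi\xi+X\otimes\phi_0$ with $X\perp P$. Here $\langle X,X\rangle\le0$, with equality only for $X\in\CC P$. Thus $\pi I$ is positive semidefinite of dimension $r-2$. Since $\Phi_I$ is a constant multiple of $\Phi_{\pi I}$, the induction is complete.

By construction,
\[
\langle F_I(Z),F_I(W)\rangle=\langle Z,W\rangle\,\Phi_I(Z)\cdot\overline{\Phi_I(W)}.
\]
Letting $W$ vary, we see that a zero $Z\neq0$ of $F_I$ is a zero of $\Phi_I$. Hence $F_I$ has no common factor and no zero over $\overline{\B^n}$. It sends positive vectors to positive vectors and null vectors to null vectors, so $f_I$ is proper. Finally, $\deg f_I=1+\deg\Phi_I$, and the minors have degree $r-1$.
\end{proof}

The converse is the standard lurking isometry argument; compare \cite{AM,BTV}.

\begin{lemma}\label{lem:psd}
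The map $f$ is of Whitney type if and only if $\nu=0$. In that case one can take $I\subset\HH_r$ with $r=\dim U$, and $d\le r$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:fI}. Suppose that $\nu=0$, and put
\begin{equation}\label{eq:M}
M:=\Span\{Z\otimes\Phi(Z):Z\in\CC^{1,n}\}\subset\HH_r,\qquad M_0:=M\cap M^\perp.
\end{equation}
By \eqref{eq:multiplier} and nondegeneracy of the span of $F$, the rule $Z\otimes\Phi(Z)\mapsto F(Z)$ extends to an isometry from $M/M_0$ onto that span. In particular $\Phi$ has no common factor, and $M$ has positive index one. Consequently $M^\perp$ has radical $M_0$ and positive index $r-1-\dim M_0$.

Let $I$ be the sum of $M_0$ and a maximal positive definite subspace of $M^\perp$. Then $I$ is admissible, its radical is $M_0$, and $M\subset I^\perp$. Thus $\Phi$ is a constant multiple of $\Phi_I$, and the isometric inclusion $M/M_0\subset I^\perp/M_0$ identifies $(f,0)$ with $(f_I,0)$.
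\end{proof}

\subsection{The rank of the multiplier}

\begin{lemma}\label{lem:u}
For every rational proper map, $u_1=d$ and
\begin{equation}\label{eq:u}
u_j\ge\min(d+j-1,\,r)\qquad(1\le j\le n).
\end{equation}
In particular, $k:=r-d$ is nonnegative.
\end{lemma}

\begin{proof}
Choose a line that meets the ball and misses the common zeros of $F$. The restriction of $f$ is a proper map of degree $d$ from a disc. By Pick's theorem for holomorphic maps from the disc to a ball \cite{AM}, the kernel $(1-f(\zeta)\cdot\overline{f(\omega)})/(1-\zeta\bar\omega)$ is positive semidefinite. So the restricted multiplier is a sum of squares, and its rank is at least $d$ by Lemma~\ref{lem:psd}. Binary forms of degree $d-1$ form a space of dimension $d$, hence $u_1=d$.

Suppose that $u_{j+1}=u_j$. An element of $U$ that vanishes on a general $\PP^j$ then vanishes on a general $\PP^{j+1}$ containing it, and so vanishes identically. Thus $u_j$ increases strictly until it reaches $r$.
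\end{proof}

We shall use \eqref{eq:u} through the following count. Let $(t,y_1,\ldots,y_p)$ be coordinates on a linear subspace $\Lambda$, and suppose that $U$ has restriction of dimension $u_j$ to $\{y_{j+1}=\cdots=y_p=0\}$ for each $j$. Then
\begin{equation}\label{eq:products}
\dim\bigl(y_1U|_\Lambda+\cdots+y_pU|_\Lambda\bigr)\ge u_1+\cdots+u_p.
\end{equation}
This follows by induction, because restriction to $y_p=0$ kills $y_pU|_\Lambda$.

\begin{lemma}\label{lem:minimal}
Suppose that $\nu=0$ and $r=d$. Then $f$ is equivalent to $(f_I,0)$ for a primitive admissible $I\subset\HH_d$ with $\rank I\le N-1-(n-1)d$. The orbit of $I$ under $U(1,n)\times U(d)$ and the equivalence class of $f$ determine each other.
\end{lemma}

\begin{proof}
The dimension of the space $M$ in \eqref{eq:M} is that of $\sum_{j=0}^nZ_jU$. By \eqref{eq:products}, the elements of this sum vanishing at a general point form a space of dimension at least $nd$. Hence $\dim M\ge nd+1$ and $\dim M^\perp\le d-1$. The subspace constructed in Lemma~\ref{lem:psd} is therefore $I=M^\perp$. It is primitive because $\deg f=d$. The span of $F$ is isometric to $I^\perp/(I\cap I^\perp)$, which gives the bound on $\rank I$.

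Conversely, if $I\subset\HH_d$ is admissible and primitive, then the multiplier of $f_I$ has rank exactly $d$ by Lemma~\ref{lem:u}. The same count recovers $I$ as $M^\perp$. The equivalence class of a map determines $R$ up to $U(1,n)$ and a positive scalar, and $R$ determines $\Phi$ up to $U(d)$. So the class determines the orbit. The reverse implication is clear from \eqref{eq:FI}.
\end{proof}

\section{The restriction framework}\label{sec:framework}

From now on $n\ge4$ and $m:=n-1$. Define
\[
e_j:=h_j-h_{j-1},\qquad\eps_j:=e_j-s\qquad(1\le j\le m).
\]
Thus $e_j$ counts the elements of the restricted system on a general $\PP^j$ that vanish on a general hyperplane, and $\eps_1=0$.

\subsection{Tangent frames and the distribution of the excess}

A unitary matrix with columns $a,b_1,\ldots,b_m$ gives a null vector $P=(1,a)$ and vectors $v_j=(0,b_j)$. Write the points of the tangent hyperplane $P^\perp$ as $tP+\sum y_jv_j$. In these coordinates
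\begin{equation}\label{eq:tangent}
\langle(t,y),(t',y')\rangle=-y\cdot\overline{y'}.
\end{equation}
For $J\subset\{1,\ldots,m\}$, let $\Lambda_J$ be the projective subspace on which $y_j=0$ for $j\notin J$. Put $\Lambda_i:=\Lambda_{\{1,\ldots,i\}}$ and $L_i:=\Lambda_{\{i\}}$.

Matrices in $GL_n(\CC)$ parametrize in this way a dense set of configurations consisting of a point and $m$ lines through it. Since $U(n)$ is Zariski dense in $GL_n(\CC)$, we may impose finitely many conditions of general position on a unitary frame, as in \cite[\S2.1]{CGYY}. We always assume that the lines $L_i$ miss the common zeros of $F$, and that the restrictions of $V$ and $U$ to $\Lambda_J$ have dimensions $h_{|J|}$ and $u_{|J|}$.

\begin{lemma}\label{lem:excess}
For $1\le j\le m$, the elements of $V|_{\Lambda_j}$ that vanish on $\Lambda_{j-1}\cup L_j$ form a space of dimension $\eps_j$. Those that vanish on $L_1\cup\cdots\cup L_j$ form a space of dimension $\eps_1+\cdots+\eps_j$. Moreover,
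\begin{equation}\label{eq:budget}
\eps_j\ge0,\qquad\eps_1+\cdots+\eps_m\le x.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_J$ be the linear span of $F(\Lambda_J)$. By \eqref{eq:multiplier} and \eqref{eq:tangent}, we have $\CC F(P)\subset E_J\subset F(P)^\perp$, and $E_J\perp E_{J'}$ for disjoint $J,J'$. The space $F(P)^\perp/\CC F(P)$ is negative definite of dimension $N-1$. So the spaces $E_J/\CC F(P)$ belonging to pairwise disjoint sets are linearly independent.

It follows that the restrictions of $V$ to the two unions have dimensions $h_{j-1}+s$ and $js+1$. Subtracting these from $h_j$ proves the first two assertions. Finally, $\sum_j\eps_j=h_m-1-ms$ and $h_m\le N$.
\end{proof}

\begin{lemma}\label{lem:index}
For every rational proper map, $(n-1)\nu\le\binom{k+1}2$.
\end{lemma}

\begin{proof}
Give $\CC^m\otimes\CC^r$ the product of the standard form and the diagonal form $(\eta_a)$. Its negative index is $m\nu$. On $P^\perp$ we have
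\[
(y\cdot\overline{y'})\,R(Z,\overline{Z'})=-\langle F(Z),F(Z')\rangle.
\]
The right side is a positive semidefinite kernel, since $F(P^\perp)\subset F(P)^\perp$. Hence the span of the vectors $y\otimes\Phi(t,y)$ is positive semidefinite, and its codimension is at least $m\nu$. By \eqref{eq:products} and \eqref{eq:u}, that codimension is at most
\[
\sum_{j=1}^m(r-u_j)\le k+(k-1)+\cdots+1.\qedhere
\]
\end{proof}

\subsection{The degree and the span of a line}

The next estimate combines Meylan's use of Cramer's rule \cite{Meylan} with differentiation of a moving hyperplane, as in \cite[Lemma~2.2]{HSY} and \cite[Lemmas~2.2 and~2.3]{CGYY}. We apply these arguments at every step of the flag and charge the cost to the excess of the preceding step.

\begin{lemma}\label{lem:degree}
Put $\lambda:=\log_2(2N)$. For $1\le q\le n-3$,
\begin{equation}\label{eq:degree}
\eps_{q+1}\ge\Bigl(\frac q\lambda-2\Bigr)(d-s).
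\end{equation}
\end{lemma}

\begin{proof}
Put $i=q+2$ and $g=q/\lambda$. We may assume that $g>2$. For $j\ge0$, let
\[
C_j:=\bigl\{B|_{\Lambda_{i-1}}:y_i^jB\in V|_{\Lambda_i}\bigr\},\qquad c_j:=\dim C_j\le N.
\]
Choose the frame so that the dimensions of the spaces $V|_{\Lambda_i}\cap(w^j)$ are constant for linear forms $w$ near $y_i$. Given a linear form $u$, an element $y_i^jB$ of $V|_{\Lambda_i}$ then extends to a holomorphic family $(y_i+\zeta u)^jB_\zeta$ in $V|_{\Lambda_i}$. Differentiating at $\zeta=0$ gives $uC_j\subset C_{j-1}$ for $j\ge1$.

Let $Y=\Span\{y_1,\ldots,y_q\}$. The space $y_{i-1}YC_2$ lies in $C_0=V|_{\Lambda_{i-1}}$ and vanishes on $\Lambda_{i-2}\cup L_{i-1}$. So $\dim YC_2\le\eps_{i-1}$ by Lemma~\ref{lem:excess}. Lemma~\ref{lem:growth} gives $\dim YC_j\ge gc_j$ for $j\ge1$, and therefore
\begin{equation}\label{eq:cj}
c_j\le g^{1-j}\eps_{i-1}\qquad(j\ge2).
\end{equation}

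Let $E$ be the span of $F(L_i)$, of dimension $s+1$. For $\xi\in E$, the form $p_\xi:=\langle F(\cdot),\xi\rangle|_{\Lambda_i}$ is divisible by $y_i$. It vanishes identically exactly when $\xi\in\CC F(P)$, because $E/\CC F(P)$ is definite. Put
\[
E^j:=\{\xi\in E:y_i^j\mid p_\xi\},\qquad s_j:=\dim E^j/E^{j+1}\qquad(j\ge1).
\]
Then $\sum s_j=s$ and $s_j\le c_j$.

Let $O=(1,0,\ldots,0)$. For a vector $X$ over $\Lambda_{i-1}$ and $\tau,\mu\in\CC$, the vector $X+\mu(v_i+\bar\tau O)$ is orthogonal to $P+\tau v_i$. Let $\rho_{j,X}(\tau)\in E^*$ be the coefficient of $\bar\mu^j$ in
\[
\xi\longmapsto\bigl\langle\xi,F\bigl(X+\mu(v_i+\bar\tau O)\bigr)\bigr\rangle.
\]
It is a polynomial in $\tau$ of degree at most $j$, and it annihilates $F(P+\tau v_i)$. As $X$ varies, the functionals $\rho_{j,X}(0)$ cut out $E^{j+1}$ in $E^j$. We can thus choose $s_j$ of them for each $j$ so that all $s$ are independent at $\tau=0$.

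The vector of signed maximal minors of these $s$ rows is nonzero, has degree at most $\sum js_j$, and is proportional to $F(P+\tau v_i)$ over $\CC(\tau)$. The latter vector has degree $d$ and no common factor. Hence $d\le\sum js_j$, and \eqref{eq:cj} gives
\[
d-s\le\sum_{j\ge2}(j-1)c_j\le\frac{g}{(g-1)^2}\,\eps_{i-1}\le\frac{\eps_{i-1}}{g-2}.\qedhere
\]
\end{proof}

\subsection{Reduction to the key estimate}

It remains to bound $k=r-d$ by the excess, independently of $N$.

\begin{proposition}\label{prop:key}
If $x<\lfloor(n-2)^2/4\rfloor$, then
\[
d=s,\qquad2k<n-2,\qquad k(n-2-k)\le x.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Since $\gamma_n\le\lfloor(n-2)^2/4\rfloor$, Proposition~\ref{prop:key} applies. It gives $d=s$ and $k(n-2-k)<\kappa(n-2-\kappa)$. Both $k$ and $\kappa$ lie in $[0,(n-2)/2]$, so $k<\kappa$. By Lemma~\ref{lem:index},
\[
(n-1)\nu\le\binom\kappa2<n-1.
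\]
Thus $\nu=0$, and $f$ is of Whitney type by Lemma~\ref{lem:psd}. If $x\le n-4$, then $k(n-2-k)<n-3$, so $k=0$ and Lemma~\ref{lem:minimal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
We claim that $d=s$ whenever $\delta<\gamma_n$. For $3\le n\le N<n^2+\binom{n-2}2$, every rational proper map has $d=s$; this is what is shown in the proof of \cite[Theorem~1.2]{CGYY}.

In the remaining case $2n^2\le2N\le2^{n/8}$, so $n\ge100$ and $\lambda\le n/8$. Comparison with an integral gives
\[
\sum_{q=1}^{n-3}\max\Bigl(\frac q\lambda-2,0\Bigr)
\ge\frac{(n-3-2\lambda)^2}{2\lambda}
\ge\frac{9(n-4)^2}{4n}\ge2(n-1).
\]
By \eqref{eq:budget} and \eqref{eq:degree}, we get $x\ge2(n-1)(d-s)$. As $\delta=x-(n-1)(d-s)$, it follows that $x\le2\delta<2\gamma_n$.

We also have $7\kappa\le n-2$. This is clear if $\kappa\le14$, and otherwise $7\kappa\le\binom\kappa2\le n-2$. Hence the integer $2\gamma_n$ is at most $\frac{12}{49}(n-2)^2$, and so at most $\lfloor(n-2)^2/4\rfloor$. Proposition~\ref{prop:key} now proves the claim.

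Thus $\delta<\gamma_n$ implies $\delta=x$. In particular $\delta\ge0$ always, and Theorem~\ref{thm:excess} gives (ii). The map in (i) is well defined by Lemma~\ref{lem:fI}, injective by Lemma~\ref{lem:minimal}, and surjective by Theorem~\ref{thm:excess}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Call an integer $j\in[2,m]$ \emph{quadratic} if, for a general $\Lambda\simeq\PP^j$ and general linear forms $w,w'$ on it, the space $V|_\Lambda$ contains a nonzero multiple of $ww'$. Let $p$ be the largest quadratic integer, and put $p=1$ if there is none. We treat the steps below and above $p$ separately.

\subsection{Multiples of two linear forms}

\begin{lemma}\label{lem:quadratic}
We have $\eps_1+\cdots+\eps_p\ge\binom p2$.
\end{lemma}

\begin{proof}
Assume that $p\ge2$, and fix $1\le a<b\le p$. For general $\Lambda_p$, $y_a$ and $y_b$, there is a nonzero $g_{ab}\in V|_{\Lambda_p}$ divisible by $y_ay_b$. For a general choice of the other $p-2$ forms $y_j$, it does not vanish identically on the plane $\Lambda_{\{a,b\}}$ that they define. The existence of such an element is thus a dense constructible condition on the configuration. Choose a unitary frame for which it holds for all pairs.

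Every $g_{ab}$ vanishes on $L_1\cup\cdots\cup L_p$. On $\Lambda_{\{a,b\}}$, all these elements vanish except $g_{ab}$ itself. So they are linearly independent, and Lemma~\ref{lem:excess} applies.
\end{proof}

\subsection{Two steps of equal size}

\begin{lemma}\label{lem:plateau}
Let $p<i<m$. Then $e_{i+1}\le e_i$. If equality holds, then on a general $\Lambda\simeq\PP^{i+1}$,
\begin{equation}\label{eq:module}
w\,U|_\Lambda\subset V|_\Lambda\qquad\text{for every linear form }w.
\end{equation}
\end{lemma}

\begin{proof}
For linear forms on $\Lambda$, put $K(w):=V|_\Lambda\cap(w)$ and $K(w,w'):=V|_\Lambda\cap(w,w')$. For general forms, these spaces have dimensions $e_{i+1}$ and $e_i+e_{i+1}$.

We first show that
\begin{equation}\label{eq:direct}
K(w)+K(w')+K(w'')\quad\text{is direct for general }w,w',w''.
\end{equation}
Suppose that $\xi+\xi'+\xi''=0$, with one term from each space. On the hyperplane $w=0$, the form $\xi'=-\xi''$ is divisible by $w'w''$. Since $i$ is not quadratic, it vanishes there. Then $\xi'$ is divisible by $ww'$, and $\xi'=0$ because $i+1$ is not quadratic. In the same way $\xi''=0$. This proves \eqref{eq:direct}. Since $K(w)\oplus K(w')\subset K(w,w')$, we obtain $e_{i+1}\le e_i$.

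Assume now that $e_{i+1}=e_i$, so that
\begin{equation}\label{eq:join}
K(w,w')=K(w)\oplus K(w')
\end{equation}
for general pairs. Avoiding countably many proper subvarieties, choose $(w_0,w_1,w_2)$ so that all its translates under $GL_3(\QQ)$ are general. For $a\in\PP^2(\QQ)$, put
\[
K_a:=K(a_0w_0+a_1w_1+a_2w_2).
\]
By \eqref{eq:join}, the sum $K_a+K_b$ for $a\ne b$ depends only on the line $\ell$ through $a$ and $b$. Call it $K_\ell$. By \eqref{eq:direct}, if two distinct rational lines $\ell,\ell'$ meet at $a$, then $K_\ell\cap K_{\ell'}=K_a$.

Let $K_*:=K_{(1:1:1)}$. It is contained in $K_{(1:0:0)}+K_{(0:1:1)}$, hence in $K(w_0)\oplus K(w_1)\oplus K(w_2)$. By \eqref{eq:direct} and equality of dimensions, it projects isomorphically onto each summand. These projections identify the direct sum with $\CC^3\otimes K_*$, and then
\begin{equation}\label{eq:net}
K_a=a\otimes K_*
\end{equation}
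for the three coordinate points and for $(1:1:1)$. If two distinct rational lines each contain two points satisfying \eqref{eq:net}, then their intersection satisfies it as well. By the classical M\"obius net construction \cite{VY}, every point of $\PP^2(\QQ)$ is obtained from the four initial points by finitely many such intersections. So \eqref{eq:net} holds for all rational $a$.

Put $C(w):=K(w)/w$. Given $g_0\in C(w_0)$, choose the element of $K_*$ with components $(w_0g_0,w_1g_1,w_2g_2)$. By \eqref{eq:net}, for every $\tau\in\QQ$ the form $w_0+\tau w_1$ divides $w_0g_0+\tau w_1g_1$. It therefore divides $w_0(g_0-g_1)$. A nonzero polynomial has only finitely many nonproportional linear factors, so $g_0=g_1$.

We have shown that $C(w_0)=C(w_1)$ for a Zariski dense set of pairs. Hence $C(w)$ is a fixed space $C$ for general $w$, and by linearity $wC\subset V|_\Lambda$ for all $w$. Finally, \eqref{eq:multiplier} shows that $\langle\cdot,W\rangle R(\cdot,\overline W)$ belongs to $V$. So $R(\cdot,\overline W)|_\Lambda\in C$ for general $W$. These forms span $U|_\Lambda$, which proves \eqref{eq:module}.
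\end{proof}

\subsection{Completion of the estimate}

For an integer $l\ge0$, put
\[
\Sigma(l):=\sum_{j=1}^m\min(j-1,\ l,\ m-j).
\]
For $2l\le m-1$, this equals $\sum_{a=1}^l(m-2a)=l(n-2-l)$. For $l\ge\lfloor(m-1)/2\rfloor$, it has the constant value $\lfloor(n-2)^2/4\rfloor$.

Suppose first that $e_{i+1}<e_i$ for all $i$ with $p<i<m$. Since $\eps_m\ge0$, we get $\eps_j\ge m-j$ for $p<j\le m$. By Lemma~\ref{lem:quadratic} and \eqref{eq:budget},
\[
x\ge\sum_{j\le p}(j-1)+\sum_{j>p}(m-j)\ge\Bigl\lfloor\frac{(n-2)^2}4\Bigr\rfloor,
\]
contrary to the hypothesis.

So there is a largest $i$ with $p<i<m$ and $e_{i+1}=e_i$. The sequence decreases strictly from $i+1$ on, and hence
\[
\eps_j\ge m-j\qquad(i+1\le j\le m).
\]
Restricting \eqref{eq:module} to a general $\PP^j$ gives $e_j\ge u_j$ for $1\le j\le i+1$. For $j=1$ this says $s\ge d$, so $s=d$. Then \eqref{eq:u} gives
\[
\eps_j\ge\min(j-1,k)\qquad(1\le j\le i+1).
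\]
Summing, we obtain $\Sigma(k)\le x<\lfloor(n-2)^2/4\rfloor$. Therefore $2k<n-2$ and $k(n-2-k)\le x$. This proves Proposition~\ref{prop:key}.\qed

\appendix

\section{Growth under multiplication by linear forms}

\begin{lemma}\label{lem:growth}
Let $C$ be a space of forms of one degree, and let $Y$ be the span of $q\ge1$ of the variables. If $\dim YC\le N$, then
\[
\dim YC\ge\frac{q}{\log_2(2N)}\,\dim C.
\]
\end{lemma}

\begin{proof}
We use the edge-isoperimetric inequality (see \cite{Hart} for the cube): a set of $S$ lattice points contains at most $\frac12S\log_2S$ pairs at distance one. To prove it, split the set by a hyperplane normal to a coordinate axis into nonempty parts of sizes $\theta S$ and $(1-\theta)S$, with $\theta\le\frac12$. At most $\theta S$ pairs cross the hyperplane. The claim follows by induction from
\[
2\theta\le-\theta\log_2\theta-(1-\theta)\log_2(1-\theta).
\]

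Assume $C\neq0$ and fix a monomial order. Let $A$ be the set of leading exponents of the nonzero elements of $C$, so that $|A|=\dim C$. Let $B$ be the set obtained by adding to an element of $A$ the exponent of one of the $q$ variables. Its members are leading exponents of elements of $YC$, so $|A|\le|B|\le\dim YC$. The sets $A$ and $B$ are disjoint and are joined by at least $q|A|$ pairs at distance one. Hence
\[
q|A|\le\tfrac12(|A|+|B|)\log_2(|A|+|B|)\le\dim YC\cdot\log_2(2N).\qedhere
\]
\end{proof}

\end{document}
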